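# Exact minimax rates for smooth optimal transport maps, and a phase transition at d = 2α + 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hütter and Rigollet found the minimax rate for estimating an α-Hölder optimal transport map on $[0,1]^d$, up to a factor $\log^2 n$. They assumed a strongly convex potential and a source density bounded above and below. We determine this rate up to constants in every dimension, and then study which assumptions it needs. For $d<2\alpha+2$, strong convexity can be dropped, but the density assumption cannot. For $d\ge 2\alpha+2$, the same rate holds for every source measure. For arbitrary sources and merely convex potentials we determine the minimax exponent. It is strictly worse when $\alpha>1$ and $d>2\alpha+2$.

## 1. Setting and results

Let $\Omega=[0,1]^d$, $\alpha\ge1$ and $s=\alpha+1$. For an integer $k$, the Hölder space $C^k$ means $C^{k-1,1}$. Fix $M,R$ larger than a constant depending on $d,\alpha$. Define:

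- $\mathcal F$: the convex functions $f$ on $[-1,2]^d$ with $\|\nabla f\|_{C^\alpha}\le R$;
- $\mathcal F_+$: the $M^{-1}$-strongly convex members of $\mathcal F$;
- $\mathcal P$: all Borel probability measures on $\Omega$;
- $\mathcal P_+$: those with $P\ge M^{-1}\mathrm{Leb}$ on $\Omega$.

For $f_0\in\mathcal F$ and $P\in\mathcal P$, the map $\nabla f_0$ is the $P$-a.e. unique optimal map from $P$ to $Q=(\nabla f_0)_\#P$. We observe independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$. Write $\|\cdot\|_P$ for the $L^2(P)$ norm, and set

$$
\mathcal R_n(\mathcal A,\mathcal B)=\inf_{\hat T}\sup_{P\in\mathcal A,\ f_0\in\mathcal B}\mathbb E\|\hat T-\nabla f_0\|_P^2,
\qquad
r_n=\begin{cases}1/n,&d=1,\\ (\log n)/n,&d=2,\\ n^{-2\alpha/(2\alpha-2+d)},&d\ge3.\end{cases}
$$

Implicit constants depend only on $d,\alpha,M,R$ unless stated otherwise, and $n$ is large.

### Previous results

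- Hütter and Rigollet [1, Theorem 2] work in a subclass of $\mathcal P_+\times\mathcal F_+$, in which the density is also bounded above and $\operatorname{supp}Q=\Omega$. They prove the lower bound $n^{-2\alpha/(2\alpha-2+d)}\vee n^{-1}$. For $d\ge2$ their upper bound is larger by $\log^2n$. They conjecture that the logarithms are superfluous, and remark that strong convexity might be necessary for fast rates.
- Plug-in estimators attain $r_n$ for $d\ge3$ if both densities are also $(\alpha-1)$-Hölder and bounded below (Manole, Balakrishnan, Niles-Weed and Wasserman [2]; Balakrishnan and Manole [3]). Without smooth densities, their guarantees are of order $n^{-2/d}$ up to logarithms.
- Divol, Niles-Weed and Pooladian [4] replace the density bounds by Poincaré and doubling conditions, with logarithmic losses. Without strong convexity, and under a Poincaré inequality, their bound is $n^{-2s/(2s+d)}\vee n^{-s/d}$ up to logarithms.
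- With no condition on the source, global entropy bounds for the semi-dual give $n^{-1/2}\vee n^{-s/d}$ up to logarithms. See Ding, Li and Xue [5] and [6, Chapter 3] for this approach.
- Park, Moon and Kim [7] use multiresolution lower bounds for conditional distributions and conditional Brenier maps with a fixed source. I therefore claim no priority for the planar lower bound in §3.1.

### Main theorem

**Theorem 1.** Let $d\ge1$ and $\alpha\ge1$.

**(a)** $\mathcal R_n(\mathcal P_+,\mathcal F_+)\asymp r_n$. The same holds on the class of [1].

**(b)** $\mathcal R_n(\mathcal P,\mathcal F_+)\asymp r_n\vee n^{-1/2}$. In particular, this risk is of order $r_n$ when $d\ge2s$.

**(c)** If $d<2s$, then $\mathcal R_n(\mathcal P_+,\mathcal F)\asymp r_n$ and $\mathcal R_n(\mathcal P,\mathcal F)\asymp n^{-1/2}$.

**(d)** If $d\ge2s$, then for every $\varepsilon>0$,
$$
n^{-s/d-\varepsilon}\lesssim_\varepsilon\mathcal R_n(\mathcal P,\mathcal F)\lesssim n^{-s/d}(\log n)^{\mathbf 1\{d=2s\}}.
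$$

**What is new.** Part (a) settles the conjecture of [1] on its original class. The conjecture is true for $d\ge3$, and exactly one logarithm remains for $d=2$.

Parts (b) and (c) improve the known upper bounds by powers of $n$, and they are sharp. For example, take $\alpha=2$. With an arbitrary source and $d=10$, the rate improves from $n^{-3/10}$ to $n^{-1/3}$. Without strong convexity and with $d=3$, it improves from $n^{-2/3}$ to $n^{-4/5}$.

The upper bounds over $\mathcal P\times\mathcal F$ are essentially known, and the new part of (d) is the lower bound. Since
$$
2\alpha d-s(2\alpha-2+d)=(\alpha-1)(d-2s),
$$
it shows that removing strong convexity from (b) costs a power of $n$ whenever $\alpha>1$ and $d>2s$.

**What is not proved.** For $d\ge2s$, I only place $\mathcal R_n(\mathcal P_+,\mathcal F)$ between $r_n$ and the upper bound in (d). Part (d) determines the rate only up to $n^{o(1)}$. I make no claims about adaptation or computation.

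## 2. Upper bounds

### 2.1 The estimator

Fix an integer $m>\max(s,d/2)$. Choose $h=2^{-J}\asymp n^{-1/(2\alpha-2+d)}$, so that
$$
h^{s-d/2}n^{-1/2}\asymp h^{2\alpha}\lesssim r_n,\qquad \frac1n\sum_{j=0}^J2^{j(d-2)}\asymp r_n. \tag{1}
$$
Let $\Omega'=[-\frac12,\frac32]^d$. For a large constant $R'$, put
$$
\mathcal C=\{f:\|f\|_{C^s(\Omega')}\le R'\},\qquad
\mathcal C_h=\{f\in\mathcal C:\|f\|_{C^m(\Omega')}\le R'h^{s-m}\}.
$$

Let $P_n,Q_n$ be the empirical measures, and let $f^*(y)=\max_{x\in\Omega'}(\langle x,y\rangle-f(x))$. Following [1], let $\hat f$ minimize the empirical semi-dual $P_nf+Q_nf^*$. We minimize over $\mathcal C_h$ for the model $\mathcal F_+$, and over $\mathcal C$ for the model $\mathcal F$. Both sets are compact in the space of continuously differentiable functions, so a measurable minimizer exists. The estimator is $\hat T=\nabla\hat f$.

Normalize $f_0(0)=0$, and define a comparison function $\bar f$ as follows.

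- For the model $\mathcal F$, let $\bar f=f_0$.
- For the model $\mathcal F_+$, let $\bar f=f_0*\psi_h$, where $\psi_h=h^{-d}\psi(\cdot/h)$ and $\psi$ is a smooth kernel of integral one supported in $[-\frac12,\frac12]^d$. Take $\psi\ge0$ if $\alpha=1$. Take $\psi$ with vanishing moments of orders $1,\dots,m$ if $\alpha>1$.

In the second case, the usual Taylor estimates give $\bar f\in\mathcal C_h$ and $\|\nabla\bar f-\nabla f_0\|_\infty\lesssim h^\alpha$. Moreover, $\bar f$ is $(2M)^{-1}$-strongly convex. For $\alpha=1$ this follows from $\psi\ge0$. For $\alpha>1$ it follows from the Hölder continuity of $D^2f_0$.

Realize $Y_i=\nabla f_0(X_i')$, where the $X_i'$ are a second, unobserved sample from $P$. Let $P_n'$ be their empirical measure, and put
$$
\nu_n=P_n'-P_n,\qquad g=\hat f-\bar f.
$$
We apply the quadratic growth argument of [1, Proposition 10] to $P_n'$ instead of $P$. This removes convex conjugates from the empirical process.

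**Lemma 2.** $\|\nabla g\|_{P_n'}^2\lesssim h^{2\alpha}+|\nu_ng|$.

*Proof.* For $x\in\Omega$ let
$$
\Delta_f(x)=\max_{x'\in\Omega'}\{\langle x'-x,\nabla f_0(x)\rangle-f(x')+f(x)\}.
$$
Up to a term independent of $f$, the objective equals $P_n'\Delta_f-\nu_nf$. Hence
$$
P_n'\Delta_{\hat f}\le P_n'\Delta_{\bar f}+\nu_ng.
$$
For $f\in\mathcal C$, take $x'=x+\lambda(\nabla f_0(x)-\nabla f(x))$ with $\lambda$ a small constant. Then $x'\in\Omega'$, and since $\nabla f$ is Lipschitz, $\Delta_f\ge\frac\lambda2|\nabla f-\nabla f_0|^2$.

If $\bar f=f_0$, then $\Delta_{\bar f}=0$. Otherwise strong convexity gives $\Delta_{\bar f}\le M|\nabla\bar f-\nabla f_0|^2\lesssim h^{2\alpha}$. The triangle inequality finishes the proof. ∎

### 2.2 From the empirical norm to the population norm

Let $\mathcal D_j$ be the partition of $\Omega$ into dyadic cubes of side $2^{-j}$.

**Lemma 3.** There is a random variable $E_n\ge0$ such that $\|v\|_P^2\lesssim\|v\|_{P_n'}^2+E_n$ for all vector fields with $\|v\|_{C^\alpha(\Omega)}\le1$. It satisfies $\mathbb EE_n\lesssim r_n$ if $d\ge3$ or $P\in\mathcal P_+$, and $\mathbb EE_n\lesssim n^{-1/2}$ otherwise.

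*Proof.* We use the Vapnik–Chervonenkis relative deviation inequality [8, Theorem 5.1]. If a class of sets $\mathcal A$ induces at most $S$ subsets on any $2n$ points, then
$$
\Pr\Big(\exists A\in\mathcal A:\ P(A)-P_n'(A)>t\sqrt{P(A)}\Big)\le4Se^{-nt^2/4}.
$$
Off this event, $P(A)\le2P_n'(A)+t^2$ for all $A\in\mathcal A$.

For a dyadic cube $I$, apply this to the sets $A=I\cap\{q>0\}$, where $q$ is a polynomial of degree at most $2(\lceil\alpha\rceil-1)$. These sets have bounded VC dimension, and there are only two of them when $\alpha=1$. Thus $\epsilon_I=\sup_A(P(A)-2P_n'(A))\ge0$ has expectation $O(\log n/n)$, and $O(1/n)$ when $\alpha=1$.

Put $\gamma_j=C2^{-j\alpha}$ with $C$ large. Then $|v|\le\gamma_0$. On each $I\in\mathcal D_j$, there is a Taylor polynomial $\pi$ of degree less than $\alpha$ with $|v-\pi|\le\gamma_j$. So, within $I$,
$$
\{|v|>3\gamma_j\}\subset\{|\pi|>2\gamma_j\}\subset\{|v|>\gamma_j\}.
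$$
It follows that
$$
P(|v|>3\gamma_j)\le2P_n'(|v|>\gamma_j)+\sum_{I\in\mathcal D_j}\epsilon_I.
$$
Multiply by $\gamma_j^2$ and sum over $2^{jd}\le n$. This proves the inequality with
$$
E_n=n^{-2\alpha/d}+\sum_{2^{jd}\le n}2^{-2j\alpha}\sum_{I\in\mathcal D_j}\epsilon_I.
$$
We always have $\mathbb EE_n\lesssim(n^{-2\alpha/d}+n^{-1})\log^2n$. This is $O(r_n)$ if $d\ge3$ and $\alpha>1$, and it is $O(n^{-1/2})$ if $d\le2$. If $d\ge3$ and $\alpha=1$, the sum is geometric and $\mathbb EE_n\lesssim n^{-2/d}=r_n$.

It remains to treat $d\le2$ and $P\in\mathcal P_+$. Take the largest $j$ with $2^{-jd}\ge16M(\log n)/n$. By Chernoff's bound, outside an event $\mathcal E$ of probability at most $1/n$, every $I\in\mathcal D_j$ satisfies $P_n'(I)\ge P(I)/2$. Since $v$ is Lipschitz, we may take $E_n=4^{-j}+\mathbf 1_{\mathcal E}$. Its expectation is $O(r_n)$. ∎

Lemmas 2 and 3 reduce the upper bounds to finding random variables $V,W$ such that
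$$
|\nu_ng|\lesssim V\|\nabla g\|_P+W. \tag{2}
$$
Indeed, (2) implies
$$
\mathbb E\|\hat T-\nabla f_0\|_P^2\lesssim h^{2\alpha}+\mathbb EE_n+\mathbb EV^2+\mathbb EW. \tag{3}
$$

### 2.3 A multiscale bound

Let $\Pi_0g=\int_\Omega g$. For $j\ge1$, let $\Pi_j$ be the orthogonal projection in $L^2(\Omega,\mathrm{Leb})$ onto the functions that are polynomials of degree less than $m$ on each cube of $\mathcal D_j$. Put $g_j=(\Pi_{j+1}-\Pi_j)g$. Then $g=\Pi_0g+\sum_{j\ge0}g_j$ uniformly.

Let $I\in\mathcal D_j$. Taylor's theorem and the $L^1$ Poincaré inequality on $I$ give
$$
\|g_j\|_{L^\infty(I)}\lesssim\min\Big(2^{-js},\ \frac{2^{-j}}{|I|}\int_I|\nabla g|\Big). \tag{4}
$$
When $\mathcal C_h$ is used, we also have $\|g_j\|_\infty\lesssim h^{s-m}2^{-jm}$.

We also need the following standard estimate, in Lebesgue $L^2$ norms:
$$
\sum_j4^j\|g_j\|_2^2\lesssim\|\nabla g\|_2^2. \tag{5}
$$
To prove it, split the cosine series of $g-\Pi_0g$ into blocks $g^{(l)}$ with frequencies $2^l\le|k|<2^{l+1}$. Then $\sum_l4^l\|g^{(l)}\|_2^2\lesssim\|\nabla g\|_2^2$. For $j\ge1$, the projection $\Pi_j$ reproduces affine functions on each cube. Hence, for all $j\geq 0$,
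$$
\|(1-\Pi_j)g^{(l)}\|_2\lesssim\min(1,4^{l-j})\|g^{(l)}\|_2.
$$
So $2^j\|g_j\|_2\lesssim\sum_l2^{-|j-l|}2^l\|g^{(l)}\|_2$, and Young's inequality gives (5).

Let $\xi_I$ be the supremum of $|\nu_n\phi|$ over functions $|\phi|\le1$ that vanish off $I$ and are polynomials of degree less than $m$ on each child of $I$. Expanding in a fixed rescaled basis shows that $\mathbb E\xi_I^2\lesssim P(I)/n$. Put $Z_j^2=\sum_{I\in\mathcal D_j}\xi_I^2$. Then $\mathbb EZ_j^2\lesssim1/n$. Equivalence of norms in finite dimension and Cauchy–Schwarz give
$$
|\nu_ng_j|\le\sum_{I\in\mathcal D_j}\xi_I\|g_j\|_{L^\infty(I)}\lesssim2^{jd/2}Z_j\|g_j\|_2. \tag{6}
$$

**Fine scales.** Put $\mu=m$ for the model $\mathcal F_+$. Put $\mu=s$ for the model $\mathcal F$ with $d<2s$. In both cases $\mu>d/2$, so by (1) and (6),
$$
\sum_{j>J}|\nu_ng_j|\lesssim W_0:=h^{s-\mu}\sum_{j>J}2^{j(d/2-\mu)}Z_j,\qquad \mathbb EW_0\lesssim h^{2\alpha}. \tag{7}
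$$

**Sources in $\mathcal P_+$.** Here $\|\nabla g\|_2\lesssim\|\nabla g\|_P$. By (5)–(7), inequality (2) holds with
$$
V^2=\sum_{j\le J}2^{j(d-2)}Z_j^2,\qquad W=W_0.
$$
By (1) and (3), the risk is $O(r_n)$. This proves the upper bound in (a) and the first upper bound in (c).

**Arbitrary sources.** Take $V=0$ and $W=W_0+\sum_{j\le J}2^{j(d/2-s)}Z_j$. Then $\mathbb EW\lesssim n^{-1/2}$ if $d<2s$. For the model $\mathcal F_+$ with $d>2s$, we get $\mathbb EW\lesssim h^{s-d/2}n^{-1/2}\asymp r_n$. This proves the second upper bound in (c), and the upper bound in (b) for $d\ne2s$.

**Part (d).** Stop the expansion at a level $J'$ with $2^{J'}\asymp n^{1/d}$. The remainder is uniformly $O(n^{-s/d})$. So we may take $V=0$ and
$$
W=n^{-s/d}+\sum_{j\le J'}2^{j(d/2-s)}Z_j,
$$
which gives the stated upper bound.

### 2.4 The critical case $d=2s$ of (b)

The preceding argument loses a logarithm here. We remove it by a stopping-time argument of Carleson type.

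For a dyadic cube $I$ of side $\ell_I$, put
$$
\varrho_I=\frac{P(I)}{|I|},\qquad w_I=|I|\sqrt{\varrho_I}=\ell_I^s\sqrt{P(I)},\qquad e_I^2=\frac1{P(I)}\int_I|\nabla g|^2\,dP,
$$
the last only when $P(I)>0$.

By Markov's inequality for polynomials, we can fix $k\geq 1$ with the following property. Every vector polynomial $\pi$ of degree less than $\alpha$ satisfies $|\pi|\ge\frac12\sup_I|\pi|$ throughout some $k$-th generation descendant of $I$.

Call $I$ *good* if $\varrho_I>0$ and all its $k$-th generation descendants $I'$ have $\varrho_{I'}\ge\varrho_I/2$. Otherwise call it *bad*. This classification depends only on $P$. Applying the property of $k$ to the Taylor polynomial of $\nabla g$ gives
$$
\sup_I|\nabla g|\lesssim e_I+\ell_I^\alpha\qquad\text{for good }I. \tag{8}
$$

**Bad cubes.** If $\varrho_I>0$, then summing and averaging over its $k$-th generation descendants gives
$$
\sum_{I'}w_{I'}=w_I\Big(1-\tfrac12\operatorname{avg}_{I'}\big(1-\sqrt{\varrho_{I'}/\varrho_I}\big)^2\Big).
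$$
Let $S_j=\sum_{I\in\mathcal D_j}w_I\le1$. The identity shows that $\sum_{I\in\mathcal D_j\text{ bad}}w_I\lesssim S_j-S_{j+k}$. Therefore
$$
\sum_{I\text{ bad}}w_I\lesssim1. \tag{9}
$$
By (4) and (6), bad cubes contribute at most a constant times $\sum_{I\text{ bad}}\xi_I\ell_I^s$ to $|\nu_ng|$. By (9), this has expectation $O(n^{-1/2})$.

**Good cubes.** Call a good cube of level at most $J$ *terminal* if it has level $J$ or has a bad child. Every child of a good cube has at least half its density. So (9) and $S_J\le1$ give $\sum_{B\text{ terminal}}w_B\lesssim1$.

Let $I\in\mathcal D_j$ be good, with $j\le J$. Subdivide it until terminal cubes are reached, and call the resulting partition $\mathcal S(I)$. Each $B\in\mathcal S(I)$ has $\varrho_B\ge\varrho_I\ell_B/\ell_I$. By (8) and Cauchy–Schwarz,
$$
\frac1{|I|}\int_I|\nabla g|
\lesssim\sum_{B\in\mathcal S(I)}\frac{|B|}{|I|}(e_B+\ell_B^\alpha)
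\le2^{(J-j)/2}e_I+\sum_{B\in\mathcal S(I)}\frac{|B|}{|I|}\ell_B^\alpha .
$$
Insert this into (4) and (6). The first term contributes at most a constant times $V\|\nabla g\|_P$, where
$$
V=\sum_{j\le J}2^{-j}2^{(J-j)/2}\Big(\sum_{I\in\mathcal D_j\text{ good}}\frac{\xi_I^2}{P(I)}\Big)^{1/2}.
$$
Since $d/2-1=\alpha>1/2$, we have $(\mathbb EV^2)^{1/2}\lesssim2^{J\alpha}n^{-1/2}\asymp n^{-1/4}$.

The second term contributes a random variable that does not involve $g$. Its expectation is at most a constant times
$$
n^{-1/2}\sum_I\sum_{B\in\mathcal S(I)}|B|\sqrt{\varrho_I}\Big(\frac{\ell_B}{\ell_I}\Big)^{\alpha}
\le n^{-1/2}\sum_{B\text{ terminal}}w_B\sum_{I\supseteq B}\Big(\frac{\ell_B}{\ell_I}\Big)^{\alpha-1/2}\lesssim n^{-1/2}.
$$
Together with (7) and (3), this gives risk $O(n^{-1/2})$. All the upper bounds are now proved.

## 3. Lower bounds for (a), (b) and (c)

By inclusion of the models, it suffices to prove the bound $r_n$ on the class of [1], and the bound $n^{-1/2}$ on $\mathcal P\times\mathcal F_+$. We use Assouad's method and Le Cam's two-point method [9, Chapter 2].

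### 3.1 The bound $r_n$

For $d\ne2$ this is the lower bound of [1, Theorem 6] quoted in §1.

Let $d=2$, let $P$ be uniform, and put $N=\lfloor n^{1/(2m)}\rfloor$. For signs $\theta_k$, $k\in\{1,\dots,N\}^2$, define
$$
f_\theta=\frac{|x|^2}2+\frac c{\sqrt n}\sum_k\frac{\theta_k}{|k|^2}\varphi_k,\qquad \varphi_k(x)=\cos(\pi k_1x_1)\cos(\pi k_2x_2).
$$
The perturbation has $C^m$ norm $O(c)$, and $m\ge3$. For small $c$, the map $\nabla f_\theta$ is a bi-Lipschitz bijection of $\mathbb R^2$. Its $i$-th coordinate is increasing in $x_i$ and equals $x_i$ when $x_i\in\{0,1\}$. So it maps $\Omega$ onto $\Omega$, and it belongs to the class of [1].

The target density is $(1/\det D^2f_\theta)\circ(\nabla f_\theta)^{-1}$. Flipping one sign changes $D^2f_\theta$ and $(\nabla f_\theta)^{-1}$ by $O(c/\sqrt n)$ uniformly, and $D^2f_\theta$ is Lipschitz. So the density changes by $O(c/\sqrt n)$. For small $c$, the two laws of the sample are then within total variation distance $1/2$.

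The fields $\nabla\varphi_k$ are orthogonal in $L^2(\Omega)$, with squared norms of order $|k|^2$. Bessel's inequality and Assouad's argument bound the risk below by a constant times
$$
\frac1n\sum_k|k|^{-2}\asymp\frac{\log n}n.
$$

### 3.2 The bound $n^{-1/2}$

Let $f^0=|x|^2/2$ and $f^1=f^0-c\cos(\pi x_1)$, with $c$ small. Both lie in $\mathcal F_+$. The map $S(t)=t+c\pi\sin(\pi t)$ is an increasing bijection of $[0,1]$ with no interior fixed point.

For $i\in\mathbb Z$, let $P$ give mass $w_i\propto(N-|i|)_+^2$ to the point $(S^i(1/2),0,\dots,0)$. The two targets give this point masses $w_i$ and $w_{i-1}$. Their squared Hellinger distance is $O(N^{-2})$, whereas
$$
\|\nabla f^1-\nabla f^0\|_P^2\gtrsim w_0\asymp1/N.
$$
Le Cam's method with $N=\lceil C\sqrt n\rceil$ gives the bound. This completes (a), (b) and (c).

## 4. The lower bound in (d)

For $\alpha=1$ the bound follows from (a). Assume $\alpha>1$ and $d\ge2s$, and fix an integer $K\ge2$. We prove
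$$
\mathcal R_n(\mathcal P,\mathcal F)\gtrsim_K n^{-\frac sd\cdot\frac K{K-1}}, \tag{10}
$$
even if $Q$ is known. Taking $K$ large gives (d). Notation is local to this section, and constants may depend on $K$.

**Idea.** Two gradients $\nabla f^0,\nabla f^1$ send a source atom to two target points. Regard this as a move from the first point to the second. If the moves form closed loops, the two targets coincide. Uniqueness of optimal maps forbids nontrivial loops when the source is the same under both hypotheses. We close the loops with *pumps*, in which the two sources differ only through the parity of $K$ hidden bits.

We construct convex functions on $\mathbb R^d$ whose gradients have uniformly bounded $C^\alpha$ norms on each bounded set, and sources supported in a fixed cube. A fixed homothety, followed by multiplying the potentials by a small constant, puts them in $\mathcal P\times\mathcal F$.

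### 4.1 Auxiliary functions

Write $x=(t,z)$ and $z=(u,v)\in\mathbb R^r\times\mathbb R$, where $r=d-2$. Let $L$ be a large integer, and put $h=1/L$ and $U=h^\alpha$. Choose an odd integer $p$ with $N:=p^r\asymp h^{-(\alpha-1)/2}$, and put $\delta=UN$. Since $r\ge\alpha-1$,
$$
p\lesssim h^{-1/2},\qquad \delta\asymp h^{s/2},\qquad LUN^2\asymp1. \tag{11}
$$

List $\{1,\dots,p\}^r$ as $\omega_1,\dots,\omega_N$ in snake order. That is, traverse the slices of the last coordinate in turn, alternating between the snake order in dimension $r-1$ and its reverse. This order has three properties:

- each $e_k=\omega_{k+1}-\omega_k$ is a signed coordinate vector;
- at most $p^{r-j+1}$ of the $e_k$ have direction $j$;
- lattice neighbours in direction $j$ have indices differing by at most $2p^{j-1}$.

Extend the index $k(\omega)$ to $\mathbb Z^r$ by nearest-point projection.

Take a smooth function $\chi\ge0$ on $\mathbb R$ that equals $1$ on $[-\frac13,\frac13]$, is supported in $[-\frac23,\frac23]$, and whose integer translates sum to $1$. Put
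$$
\chi_\omega(u)=\prod_j\chi\big((pu-\omega)_j\big),\qquad H=\sum_{\omega\in\mathbb Z^r}k(\omega)\chi_\omega.
$$
At most two translates are active in direction $j$, and their derivatives are opposite. Hence
$$
|\partial^\gamma H|\lesssim p^{j-1+|\gamma|}\qquad\text{whenever }\gamma_j\ge1. \tag{12}
$$

For $1\le k<N$, let $A_k(u)=-k-1+\langle pu-\omega_k,e_k\rangle$. Let $A_0=0$, $A_N=-N-1$ and $e_0=e_N=0$. Let $k^+$ be the odd member of $\{k-1,k\}$, and $k^-$ the even member. Define
$$
\Gamma_{\pm1}=\frac N2-H\pm3\sum_{k=1}^N(-1)^k\chi_{\omega_k},\qquad
\Gamma_{\pm2}=\frac N2-H+\sum_{k=1}^N(k+A_{k^\pm})\chi_{\omega_k}.
$$

Let $b:\mathbb R\to[-1,1]$ be smooth, equal to $1$ for $v\le\frac13$ and to $-1$ for $v\ge\frac23$. To the six *levels* $-3<-2<-1<1<2<3$ attach the functions
$$
G_i(z)=Ub(v)\Gamma_i(u)\quad(|i|\le2),\qquad G_{\pm3}(z)=\pm\frac\delta4\Big(v-\frac12\Big).
$$

A *gate* is a pair of adjacent levels of the same sign. Its *size* $\eta$ is $U$ for $\{\pm1,\pm2\}$ and $\delta$ for $\{\pm2,\pm3\}$. For every gate $\{i,i'\}$,
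$$
|G_{i'}-G_i|\le5\eta\ \text{ on }\{|v|\le2\},\qquad |D^l(G_{i'}-G_i)|\lesssim\eta p^l\quad(l\ge1). \tag{13}
$$
For the gates of size $U$, this uses the cancellation of $H$.

Let $C_1$ be a large integer, chosen in §4.4. Let $\kappa$ be the diagonal matrix in the $z$ variables with entries
$$
\kappa_j=\nu_jUp^2,\quad \nu_j=C_1Lp^{j-1}\quad(1\le j\le r);\qquad
\kappa_v=\nu_v\delta/4,\quad \nu_v=C_1LN.
$$
By (11), all these entries are $O(C_1)$.

### 4.2 Closed loops

Consider pairs $(w,v_0)\in ph\mathbb Z^r\times h\mathbb Z$ with $|w|_\infty\le\frac14$ and $|v_0|\le\frac14$. Their number is of order $h^{1-d}/N$. Each pair determines $2N$ *posts*
$$
z_k=\Big(\frac{\omega_k+w}p,\ v_0\Big),\qquad z_k'=\Big(\frac{\omega_k+w}p,\ v_0+1\Big),\qquad 1\le k\le N.
$$
Distinct posts are at sup-distance at least $h$. The functions $G_{\pm1}$ are constant within sup-distance $h$ of each post.

A *state* is a pair $(i,z)$, where $i$ is a level. We allow two kinds of moves.

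- An *ordinary move* is $(i,z)\to(i',z+\kappa^{-1}\nabla G_{i'}(z))$. It is allowed if $i'=i$, or if $\{i,i'\}$ is a gate and $G_{i'}(z)-G_i(z)\ge\eta/4$.
- A *pump* is $(\mp1,z)\Rightarrow(\pm1,z)$, where $z$ is a post.

**Lemma 4.** For each $(w,v_0)$ there is a closed loop of moves with exactly one pump at each of its $2N$ posts. It has $O(C_1LN)$ ordinary moves. At least $2\nu_v-2$ of them stay within level $3$ or within level $-3$.

*Proof.* Put $\epsilon_k=(-1)^{k+1}$. At $u=(\omega_k+w)/p$, the definitions give
$$
\Gamma_{\pm2}-\Gamma_{\pm1}=\pm2\epsilon_k+\langle w,e_{k^\pm}\rangle.
$$
So the level changes $-2\epsilon_k\to-\epsilon_k$ and $\epsilon_k\to2\epsilon_k$ are allowed at $z_k$. Their reverses are allowed at $z_k'$.

Near the segment $[z_k,z_{k+1}]$ we have $G_{2\epsilon_k}=U(N/2+A_k)$. If $e_k$ has direction $j$, each move ending on level $2\epsilon_k$ therefore advances $u$ by $e_k/(p\nu_j)$.

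Start at $(-2,z_1)$. For $k=1,\dots,N-1$, follow
$$
(-2\epsilon_k,z_k)\to(-\epsilon_k,z_k)\Rightarrow(\epsilon_k,z_k)\xrightarrow{\ \nu_j\text{ moves}\ }(2\epsilon_k,z_{k+1}).
$$
Since $N$ is odd and $A_N$ is constant, we can continue with
$$
(-2,z_N)\to(-1,z_N)\Rightarrow(1,z_N)\to(2,z_N)\xrightarrow{\ \nu_v\text{ moves}\ }(3,z_N')\to(2,z_N').
$$
The moves through the gate $\{2,3\}$ are allowed because $G_2(z_N')=-G_2(z_N)=\delta/2+U$, while $|G_{\pm3}|\le3\delta/16$ at posts.

Along the primed posts, all the $G_i$ with $|i|\le2$ change sign. For $k=N,\dots,2$, with $j$ now the direction of $e_{k-1}$, follow
$$
(2\epsilon_k,z_k')\to(\epsilon_k,z_k')\Rightarrow(-\epsilon_k,z_k')\xrightarrow{\ \nu_j\text{ moves}\ }(-2\epsilon_k,z_{k-1}').
$$
Finally, $A_0$ is constant and $G_{-2}(z_1)=-G_{-2}(z_1')=\delta/2$. So the loop closes with
$$
(2,z_1')\to(1,z_1')\Rightarrow(-1,z_1')\to(-2,z_1')\xrightarrow{\ \nu_v\text{ moves}\ }(-3,z_1)\to(-2,z_1).
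$$
The count follows from $\sum_jp^{r-j+1}\nu_j=rC_1LN$. ∎

### 4.3 Pumps

Let $\sigma\in\{0,1\}$ denote the hypothesis. Fix the constants
$$
B=2^{K-1},\qquad \tau=B(K+1)+6,\qquad D=\tau+K+7,\qquad \Lambda=BD.
$$
Put
$$
\tau^\sigma(z)=\tau-\sigma\,\frac{G_1(z)-G_{-1}(z)}U\in[\tau-6,\tau+6].
$$

Divide $0\le t\le\Lambda$ into *cells* $c=0,\dots,LB-1$ of length $Dh$, with local coordinate $t/h-cD$. Group them into $L$ *blocks* of $B$ consecutive cells. In each block, label the cells bijectively by the even-weight strings $\lambda_c\in\{0,1\}^K$.

For each post $z_*$ and each block, independently draw a string $\beta\in\{0,1\}^K$, uniformly among the strings of a prescribed parity. If the pump at $z_*$ goes from level $-1$ to level $1$, the parity is even under $\sigma=1$ and odd under $\sigma=0$. For a pump in the other direction, exchange the parities.

**Atoms.** In each cell $c$ of the block, place $K$ unit atoms on the line $z=z_*$. Atom $j$ has local coordinate $j$ if $\beta_j\ne(\lambda_c)_j$, and $D-j$ otherwise. Its position depends only on the bit $\beta_j$.

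**Thresholds.** Choose a threshold $o_c^{z_*}$ in each cell, in local coordinates.

- If $\beta$ is even, call the cell with $\lambda_c=\beta$ *free*. In all other cells take $o_c^{z_*}=\frac12$.
- If $\beta$ is odd, call the cell whose label differs from $\beta$ only in the first bit *free*. In all other cells take $o_c^{z_*}=j_c+\frac12$, where $j_c$ is the first index at which $\beta$ and $\lambda_c$ differ.

In the free cell, choose the threshold so that the thresholds of the block sum to $\tau^\sigma(z_*)$. The other thresholds sum to at most $(B-1)(K+1)$, so the free threshold lies in $[K+1,D-K-1]$. Consequently:

> **(∗)** In every cell, no atom lies to the left of the threshold if $\beta$ is even, and exactly one does if $\beta$ is odd. All atoms are at local distance at least $\frac12$ from the threshold.

Extend the thresholds to all $z$ by
$$
o_c(z)=\frac{\tau^\sigma(z)}B+\sum_{z_*}\zeta\Big(\frac{z-z_*}h\Big)\Big(o_c^{z_*}-\frac{\tau^\sigma(z_*)}B\Big).
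$$
Here $0\le\zeta\le1$ is smooth, equal to $1$ near $0$, and supported in $\{|z|_\infty<\frac12\}$. Each $o_c$ takes values in $[\frac12,D-1]$ and is constant near every post. Moreover,
$$
|D^lo_c|\lesssim h^{-l},\qquad \sum_{c\in\text{block}}o_c(z)=\tau^\sigma(z)\quad\text{for every block and every }z. \tag{14}
$$

### 4.4 The potentials

Let $\Sigma$ be smooth and convex, with $\Sigma(t)=\max(t,0)$ for $|t|\ge\frac1{16}$. Give the four gates $i<i'$, in increasing order, the positions $t_{ii'}=-30,-10,\Lambda+10,\Lambda+30$. Define
$$
f^\sigma(t,z)=\frac12\langle\kappa z,z\rangle+\sigma G_{-3}(z)
+\sum_{\text{gates }i<i'}\eta\,\Sigma\Big(t-t_{ii'}+\sigma\frac{G_{i'}(z)-G_i(z)}\eta\Big)+\Phi(t,z),
$$
where
$$
\Phi(t,z)=h^s\sum_c\Sigma\big(t/h-cD-o_c(z)\big).
$$

By (14), a block lying entirely to the left of $t$ contributes to $\Phi$ an affine function of $t$, minus $h^s\tau^\sigma(z)$. Blocks to the right contribute nothing. At most one other block remains. Since $Lh^s=U$ and $p\lesssim h^{-1/2}$,
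$$
|D^l\Phi|\lesssim Up^l+h^{s-l}\lesssim h^{s-l}\qquad(l\ge2). \tag{15}
$$

**Convexity.** The terms of $D^2f^\sigma$ that contain $\Sigma''$ are positive semidefinite. The remaining terms involve only the $z$ variables and sum to $\kappa+E$, where
$$
E=\sigma\sum_{\text{gates}}\Sigma'(\cdot)\,D^2(G_{i'}-G_i)-h^s\sum_c\Sigma'(\cdot)\,D^2o_c.
$$
By the block decomposition above, the second sum is $O(h^{s-2})=O(LU)$. By (12) and $0\le\Sigma'\le1$, the entries of the first sum are:

- $O(Up^{\min(j,j')+1})$ in position $(j,j')$;
- $O(Up^j)$ in position $(j,v)$;
- $O(UN)$ in position $(v,v)$.

These constants do not depend on $C_1$. Since $\kappa_j=C_1LUp^{j+1}$ and $\kappa_v=C_1LUN^2/4$, every entry of $\kappa^{-1/2}E\kappa^{-1/2}$ is $O(1/C_1)$. Fix $C_1$ large. Then $f^\sigma$ is convex for every outcome of the strings.

**Smoothness.** We use the usual interpolation bound. If $\nabla\phi$ is bounded and $|D^l\phi|\lesssim\rho^{s-l}$ for $2\le l\le\lceil s\rceil$ and some $\rho\le1$, then $\|\nabla\phi\|_{C^\alpha}\lesssim1$.

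This applies to $\Phi$ with $\rho=h$, by (15) and $|\nabla\Phi|\lesssim LU$. By (11) and (13), the derivatives of order $l\ge1$ of each gate term are $O(\delta p^l)=O(h^{(s-l)/2})$. So it applies to these terms with $\rho=h^{1/2}$. The remaining terms form a quadratic with bounded coefficients. Thus $\nabla f^\sigma$ has the required $C^\alpha$ bound.

### 4.5 The two targets coincide

Restrict to $|v|\le2$, a region that contains all the loops. By (13), each gate term passes from zero to its affine branch within distance $6$ of $t_{ii'}$. The transitions of $\Phi$ occur within $[0,\Lambda]$.

Outside these five transition regions there are six zones, ordered by $t$, one for each level. The sums telescope, using $-U\tau^\sigma=-U\tau+\sigma(G_1-G_{-1})$. In the zone of level $i$ we get
$$
\nabla f^\sigma(t,z)=\big(y_i,\ \kappa z+\sigma\nabla G_i(z)\big). \tag{16}
$$
The numbers $y_i$ are nonrandom and do not depend on $\sigma$, and $y_1=y_{-1}+LBU$. Identify the state $(i,z)$ with the target point $(y_i,\kappa z)$.

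For each ordinary move from $(i,z)$ to level $i'$, place one nonrandom unit atom at $(t,z)$, with $t$ chosen as follows.

- If $i'=i$, take $t=-40,-20,\Lambda+20,\Lambda+40$ for $i=-3,-2,2,3$ respectively.
- If $i'\ne i$, take $t$ halfway between the centres of the gate's transition under $\sigma=0$ and under $\sigma=1$.

In the second case, the condition $G_{i'}(z)-G_i(z)\ge\eta/4$ puts the atom in the zone of level $i$ under $\sigma=0$, and in the zone of level $i'$ under $\sigma=1$. So in both cases, by (16), $\nabla f^0$ sends the atom to the start of the move and $\nabla f^1$ sends it to the end.

Now consider the pump at $z_*$, and put $q_c=(y_{-1}+cU,\kappa z_*)$. All thresholds are constant near $z_*$, and so is $G_{-1}$. By (∗):

- with even parity, all $K$ atoms of cell $c$ are sent to $q_{c+1}$;
- with odd parity, one is sent to $q_c$ and the others to $q_{c+1}$.

The even image measure minus the odd image measure therefore telescopes. It equals a unit mass at $q_{LB}$, which is the state $(1,z_*)$, minus a unit mass at $q_0$, which is the state $(-1,z_*)$.

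By our choice of parities, every move of either kind now has the same property. The image of its atoms under $\sigma=1$, minus their image under $\sigma=0$, is a unit mass at its end minus a unit mass at its start. These differences cancel around each loop.

Let $P^\sigma$ be the normalized counting measure of all the atoms, with multiplicity. We have shown that
$$
(\nabla f^0)_\#P^0=(\nabla f^1)_\#P^1=Q,
$$
where $Q$ is nonrandom.

### 4.6 Testing

Each loop has a number of atoms of order $LN$. So the total number of atoms is $\mathcal N\asymp h^{-d}$.

By Lemma 4, a fixed positive fraction of the atoms come from moves within level $3$ or level $-3$. These atoms are nonrandom. By (16), the values of $\nabla f^0$ and $\nabla f^1$ there are also nonrandom, and they differ by $\delta/4$. For any map $\hat T$, the two losses restricted to these atoms therefore sum to at least a constant times $\delta^2$.

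Generate each $X_i$ by choosing an atom label uniformly and revealing that atom's position. Any $K-1$ bits of a string $\beta$ are independent and uniform, under either parity. So, given the labels, the sample has the same law under both hypotheses unless some post–block pair receives at least $K$ observations.

There are at most $\mathcal N$ such pairs, and each holds $BK$ atoms. The total variation distance between the two mixture laws of the data is thus at most
$$
\mathcal N\Big(\frac{nBK}{\mathcal N}\Big)^K.
$$
Choose $L$ so that $\mathcal N\asymp n^{K/(K-1)}$, with a constant large enough to make this at most $\frac12$. Le Cam's argument for two priors gives
$$
\mathcal R_n(\mathcal P,\mathcal F)\gtrsim\delta^2\asymp h^s\asymp n^{-\frac sd\cdot\frac K{K-1}}.
$$
This proves (10) and completes the proof of Theorem 1. ∎
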